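\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alttheorem}{Theorem}
\renewcommand{\thealttheorem}{\Alph{alttheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\dd}{\mathrm{d}}
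\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\crochet}[1]{\langle #1\rangle}
\newcommand{\egaldistr}{\stackrel{(d)}{=}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dom}{dom}

\title{The branching convolution equation $\mathcal E=\mathcal Z\circledast\mathcal E$\\ without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the locally finite random point measures on $\R$ that solve $\mathcal E=\mathcal Z\circledast\mathcal E$, for an arbitrary supercritical reproduction law $\mathcal Z$. Each solution is a decorated Cox process whose intensity is a mixture of exponentials, and the mixing measure is a uniquely determined function of the branching random walk. Under moment and non-lattice assumptions, Maillard and Mallein proved that the solutions are shifted decorated Poisson point processes. We show that this is false in general, and we find exactly the intensity measures for which it always holds. Our counterexamples also show that fixed points of the smoothing transform need not be unique up to scaling.
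\end{abstract}

\section{Introduction}

Seen from its rightmost particles, a branching process often converges to a randomly shifted decorated Poisson point process (SDPPP). This was proved for branching Brownian motion by A\"id\'ekon et al.\ \cite{ABBS} and Arguin et al.\ \cite{ABK}, and for branching random walks by Madaule \cite{Mad}. Splitting the population at the first generation shows that the limit $E$ must satisfy
\begin{equation}\label{eq:main}
 E\egaldistr\sum_j\tau_{z_j}E^{(j)}.
\end{equation}
Here $Z=\sum_j\delta_{z_j}$ is the recentred first generation, $\tau_y$ is the translation by $y$, and the $E^{(j)}$ are i.i.d.\ copies of $E$, independent of $Z$. In terms of the branching convolution of \cite{BM}, the laws of $E$ and $Z$ satisfy $\mathcal E=\mathcal Z\circledast\mathcal E$.

Maillard and Mallein \cite{MM} proved that \eqref{eq:main} by itself forces $E$ to be an SDPPP, provided that $E$ is bounded above and that $Z$ is non-lattice and satisfies certain moment conditions. Their proof combines a criterion of Subag and Zeitouni \cite{SZ} with the theory of the smoothing transform, which is the scalar analogue of \eqref{eq:main}. The most general results of that theory known to us are the following.
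\begin{itemize}
\item Existence of fixed points is characterized by Liu \cite{Liu} and Alsmeyer and Meiners \cite{AMe}, when $Z$ has finitely many atoms.
\item Uniqueness is proved by Alsmeyer, Biggins and Meiners \cite{ABM}, assuming either an extra exponential moment, or a finite negative drift and an $L\log L$ condition.
\item Alsmeyer and Mallein \cite{AMa} prove uniqueness in the boundary case, assuming finite variance and a non-degenerate derivative martingale.
\end{itemize}
In this article we solve \eqref{eq:main} with no moment or lattice assumption on $Z$, and no assumption on $E$ beyond local finiteness. Solutions of a new kind appear, and we determine the intensities of $Z$ for which they can occur.

\subsection{Point measures and branching random walks}

Let $\fM$ be the Polish space of locally finite point measures on $\R$ with the vague topology, and let $\fP$ consist of those that are finite on $(0,\infty)$. We write $\crochet{D,\phi}=\int\phi\,\dd D$, and $\max D$ for the largest atom of $D\in\fP\setminus\{0\}$.

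Let $\mathbf z=(z_j,j\in\N)$ be a random sequence in $[-\infty,\infty)$ and $Z=\sum_j\delta_{z_j}$. Particles at $-\infty$ are omitted from all sums and suprema. We set
\[
 \mu=\E(Z),\qquad m(\theta)=\int e^{\theta x}\mu(\dd x)\in[0,\infty],\qquad I=\{\theta\in\R:m(\theta)\le1\}.
\]
Our only standing assumption is supercriticality:
\begin{equation}\tag{A0}\label{A0}
 \mu(\R)\in(1,\infty].
\end{equation}
If \eqref{A0} fails, then either the population dies out and $E=0$, or $Z$ has exactly one atom and there is no branching.

By convexity and Fatou's lemma, $I$ is a closed interval, and $0\notin I$. When $I\neq\emptyset$, we reflect $\R$ if necessary so that $I\subset(0,\infty)$, and we put
\[
 \alpha=\min I.
\]
Let $G$ be the closed subgroup of $\R$ generated by the support of $\mu$. If $G=\{0\}$ then $I=\emptyset$. If $G=\ell\Z$ with $\ell>0$, let $\lambda$ be the counting measure on $G$. If $G=\R$, let $\lambda$ be the Lebesgue measure and $\ell=1$.

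Attach i.i.d.\ copies $\mathbf z^u$ of $\mathbf z=\mathbf z^\varnothing$ to the vertices $u$ of the tree $\bigcup_{n\ge0}\N^n$. The branching random walk is given by $V(\varnothing)=0$ and $V(uj)=V(u)+z_j^u$. Let $\F_n=\sigma(\mathbf z^u,|u|<n)$ for $n\le\infty$. If $X$ is a function of the marked tree, $X^u$ denotes the same function of the subtree rooted at $u$. Following \cite{AB}, we say that a finite variable $S\geq 0$ is \emph{endogenous with exponent $\theta$} if it is $\F_\infty$-measurable and
\begin{equation}\label{eq:endo}
 S=\sum_je^{\theta z_j}S^j\quad\text{a.s.}
\end{equation}

\paragraph{Notation conventions.}
We write $Z^{[k]}=\sum_{j\le k}\ind{|z_j|\le k}\delta_{z_j}$. Its intensity $\mu_k$ increases to $\mu$, and the Laplace transform $m_k$ of $\mu_k$ increases to $m$. Translations act on measures by push-forward, and $\nu*\Lambda=\int\tau_y\Lambda\,\nu(\dd y)$. A random object is \emph{non-null} if it differs from $0$ with positive probability.

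\subsection{Shifted decorated Poisson point processes and their mixtures}

Assume $I\ne\emptyset$. Let $\fP^*=\{D:\max D=0\}$ if $G=\R$, and $\fP^*=\{D:\max D\in[0,\ell)\}$ if $G=\ell\Z$. The Borel bijection $(x,D)\mapsto\tau_xD$ identifies $G\times\fP^*$ with $\fP\setminus\{0\}$.

Let $S\ge0$ be a random variable, $\theta>0$, and $\mathcal D$ a law on $\fP^*$. An SDPPP$(S,e^{-\theta x}\lambda(\dd x),\mathcal D)$ is a point measure
\begin{equation}\label{eq:cluster}
 \sum_i\tau_{\xi_i}D_i,
\end{equation}
where, given $S$, the pairs $(\xi_i,D_i)$ form a Poisson process with intensity $Se^{-\theta x}\lambda(\dd x)\mathcal D(\dd D)$. For $G=\R$ this is the notion used in \cite{SZ,MM}.

We now let the random factor $S$ depend on the exponent and on the decoration. A \emph{shift measure} is an $\F_\infty$-measurable random measure $\bS$ on $I\times\fP^*$ such that, almost surely, $\int e^{\theta x}\bS(\dd\theta,\dd D)<\infty$ for all $x\in\R$ and
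\begin{equation}\label{eq:shift}
 \bS(\dd\theta,\dd D)=\sum_je^{\theta z_j}\bS^j(\dd\theta,\dd D).
\end{equation}
Shift measures that are a.s.\ equal are identified. We write $E_{\bS}$ for the point measure \eqref{eq:cluster} in which, given $\F_\infty$, the pairs $(\xi_i,D_i)$ form a Poisson process with intensity
\begin{equation}\label{eq:intensity}
 \Lambda_{\bS}(\dd x,\dd D)=\lambda(\dd x)\int_{\theta\in I}e^{-\theta x}\,\bS(\dd\theta,\dd D).
\end{equation}
Since $\theta\ge\alpha>0$, this intensity is finite on each set $\{x\ge y\}$, so $E_\bS\in\fP$ a.s. If $S$ is endogenous with exponent $\theta\in I$, then $S\,\delta_\theta\otimes\mathcal D$ is a shift measure and the associated point measure is an SDPPP.

\subsection{Fixed points of the branching convolution equation}

By a \emph{solution} we mean a random element of $\fM$ satisfying \eqref{eq:main}, or its law. Our first result describes all of them.

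\begin{theorem}\label{thm:main}
Assume \eqref{A0}. If $I=\emptyset$, the only solution is $E=0$. If $I\ne\emptyset$, the map sending $\bS$ to the law of $E_\bS$ is a bijection from the set of shift measures onto the set of solutions. In particular, every solution belongs to $\fP$ almost surely.
\end{theorem}

We call $Z$ \emph{rigid} if there is a non-null $S\ge0$ such that the solutions are exactly the SDPPP$(cS,e^{-\alpha x}\lambda(\dd x),\mathcal D)$, with $c\ge0$ and $\mathcal D$ a law on $\fP^*$. The second result gives the optimal condition for rigidity in terms of the intensity.

\begin{theorem}\label{thm:sharp}
Let $\mu$ be a measure on $\R$ satisfying \eqref{A0} and $\emptyset\neq I\subset(0,\infty)$. The following are equivalent.
\begin{enumerate}
\item[(i)] There exists $\beta<\alpha$ with $m(\beta)<\infty$.
\item[(ii)] Every $Z$ with intensity $\mu$ is rigid.
\item[(iii)] For every $Z$ with intensity $\mu$, every solution is an SDPPP.
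\end{enumerate}
\end{theorem}

Condition (i) holds for instance when the mean number of children is finite. When it fails, rigidity can still follow from assumptions on the fluctuations of $Z$. Put $W=\sum_je^{\alpha z_j}$ and $\tilde W=\sum_j(-z_j)_+e^{\alpha z_j}$. The assumptions of \cite{MM} are that $Z$ is non-lattice, that
\begin{equation}\tag{A1}\label{A1}
 \mu(\R)>1\quad\text{and}\quad m(\alpha)=1,
\end{equation}
and that one of the following holds:\footnote{Condition \eqref{A2b} is that of A\"id\'ekon \cite{Aid} for the derivative martingale. In the arXiv versions of \cite{MM,AMa}, $\tilde W$ is printed with $(z_j)_+$, which we read as a misprint of sign.}
\begin{gather}
 \int xe^{\alpha x}\mu(\dd x)\in(-\infty,0),\qquad\E(W\log_+W)<\infty;\tag{A2a}\label{A2a}\\
 \begin{gathered}
 \int xe^{\alpha x}\mu(\dd x)=0,\qquad\int x^2e^{\alpha x}\mu(\dd x)<\infty,\\
 \E(W\log_+^2W+\tilde W\log_+\tilde W)<\infty.
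 \end{gathered}\tag{A2b}\label{A2b}
\end{gather}
By Jensen's inequality, an $\alpha>0$ with these properties is necessarily $\min I$. We recover \cite[Theorem 1.1]{MM}, now for all locally finite solutions and including the lattice case.

\begin{proposition}\label{prop:MM}
If \eqref{A1} holds together with \eqref{A2a} or \eqref{A2b}, then $Z$ is rigid.
\end{proposition}

The necessity of (i) in Theorem~\ref{thm:sharp} comes from part (a) of the next result.

\begin{theorem}\label{thm:counter}
In each of the following cases one can find $Z$, with a.s.\ finitely many atoms, that has two linearly independent endogenous variables $S_1,S_2$ with exponent $\theta$, and for which \eqref{eq:main} has a solution that is not an SDPPP.
\begin{enumerate}
\item[(a)] The intensity of $Z$ is any prescribed $\mu$ as in Theorem~\ref{thm:sharp} for which (i) fails, and $\theta$ is any prescribed point of $I$.
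\item[(b)] The numbers $0<\alpha<\theta$ are prescribed, and $Z=N\delta_{-\alpha^{-1}\log N}$ for a random integer $N\ge2$ such that $\log N$ is not concentrated on any set $a\Z+b$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (a), we may take for $e^{\alpha x}\mu(\dd x)$ a probability density with all polynomial moments, a stretched exponential left tail, and a negative or zero mean. Hence the conditions on $W$ and $\tilde W$ cannot be deleted from \eqref{A2a} or \eqref{A2b}. In (b), $W=1$ a.s., and all the hypotheses of \cite{MM} hold except that the drift in \eqref{A2a} is $-\infty$. So its finiteness, which Alsmeyer and Mallein \cite[Section 3]{AMa} suggested might be weakened, cannot be deleted either.
\end{remark}

\begin{remark}
By \eqref{eq:disint} below, $S_1\egaldistr cS_2$ would imply $S_1=cS_2$ a.s. Taking $\theta=\alpha=1$ in (a), we thus obtain equations $X\egaldistr\sum_jT_jX_j$ with $\E(\sum_jT_j)=1$ and $G=\R$ whose non-negative solutions are not unique up to scaling. In other words, assumption (A4b) of \cite{ABM} is optimal among conditions on the intensity. We know of no earlier example of this kind.
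\end{remark}

Theorem~\ref{thm:main} is proved without using any uniqueness theorem for the smoothing transform. We first show that a solution is infinitely divisible given $\F_\infty$; for real-valued fixed points this idea is due to Caliebe \cite{Cal}, see also \cite{AMe2}. The main new step is that the conditional L\'evy measure satisfies the linear inequality $\mu*\Lambda\le\Lambda$ almost surely, and that this inequality can be iterated. The extreme ray argument of Choquet and Deny \cite{Deny} then produces the exponentials. The passage from a L\'evy measure to decorations is as in \cite{DMZ,Mai}. Rigidity follows by combining Theorem~\ref{thm:main} with the scalar results of \cite{ABM,AMa}.

We do not give a moment criterion for the rigidity of an individual $Z$ when (i), \eqref{A2a} and \eqref{A2b} all fail. Nor do we treat the conjecture of \cite{MM} on the different equation $\mathcal E=\mathcal E\circledast\mathcal Z$, whose analogue for branching Brownian motion is settled in \cite{CGS,CCSZ}.

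\section{Proof of Theorem \ref{thm:main}}

We start with two standard tools. The first is the multiplicative martingale, see \cite{ABM}. Call $(X(x),x\in\R)$ an \emph{additive family} if each $X(x)$ is finite, non-negative and $\F_\infty$-measurable, and $X(x)=\sum_jX^j(x+z_j)$ a.s. Let $\psi(x)=-\log\E(e^{-X(x)})$. By iteration and independence,
\[
 \E\big(e^{-X(x)}\,\big|\,\F_n\big)=\exp\Big(-\sum_{|u|=n}\psi(x+V(u))\Big).
\]
Taking expectations with $n=1$, and then letting $n\to\infty$, we obtain for each $x$
\begin{gather}
 e^{-\psi(x)}=\E\Big(e^{-\sum_j\psi(x+z_j)}\Big),\label{eq:functional}\\
 X(x)=\lim_{n\to\infty}\sum_{|u|=n}\psi(x+V(u))\quad\text{a.s.}\label{eq:disint}
\end{gather}

The second tool is the theory of infinitely divisible point processes. Let $\fL$ be the standard Borel space of measures $\Lambda$ on $\fM\setminus\{0\}$ such that $\Lambda(D(K)>0)<\infty$ for all compact $K$. Let $\Pi(\Lambda)$ be the law of the sum of the points of a Poisson process with intensity $\Lambda$. The following can be found in \cite[Sections 10.2 and 11.2]{DVJ}.

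\begin{alttheorem}\label{thm:ID}
The map $\Pi$ is injective on $\fL$. For each $n$, let $(E_{n,i})_i$ be independent point processes, with $\sup_i\P(E_{n,i}(K)>0)\to0$ for all compact $K$. If $\sum_iE_{n,i}$ converges in law in $\fM$, then the limit is $\Pi(\Lambda)$ for some $\Lambda\in\fL$.
\end{alttheorem}

Countable sums are allowed here, as they are approximated by finite ones. By the Lusin--Souslin theorem, $\Pi^{-1}$ is Borel. We denote by $\fC$ the set of $\F_\infty$-measurable random elements $\Lambda$ of $\fL$ such that
\begin{equation}\label{eq:cone}
 \Lambda=\sum_j\tau_{z_j}\Lambda^j\quad\text{a.s.}
\end{equation}
We will show that solutions correspond bijectively to elements of $\fC$, and that these are exactly the measures \eqref{eq:intensity}.

\subsection{Theorem \ref{thm:main}: Sufficiency and uniqueness}

\begin{lemma}\label{lem:suff}
Let $\Lambda\in\fC$, and let $E$ have law $\Pi(\Lambda)$ given $\F_\infty$. Then $E$ is a solution, and its law determines $\Lambda$ up to a.s.\ equality.
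\end{lemma}

\begin{proof}
Given $\F_\infty$, take independent $E^{(j)}$ with laws $\Pi(\Lambda^j)$. Unconditionally they are i.i.d.\ copies of $E$, independent of $\mathbf z$. By superposition of Poisson processes and \eqref{eq:cone}, $\sum_j\tau_{z_j}E^{(j)}$ has conditional law $\Pi(\Lambda)$. This proves \eqref{eq:main}.

For $\phi\ge0$ continuous with compact support,
\begin{equation}\label{eq:Xphi}
 X_\phi(x)=\int\big(1-e^{-\crochet{\tau_xD,\phi}}\big)\Lambda(\dd D)
\end{equation}
is an additive family, with associated function $\psi_\phi(x)=-\log\E(e^{-\crochet{\tau_xE,\phi}})$. By \eqref{eq:disint}, the law of $E$ determines $X_\phi(0)$ a.s. As $e^{-X_\phi(0)}$ is the Laplace functional of $\Pi(\Lambda)$, countably many $\phi$ suffice to determine $\Pi(\Lambda)$, and hence $\Lambda$.
\end{proof}

Let $\bS$ be a shift measure, and view $\Lambda_\bS$ as a measure on $\fP\setminus\{0\}$. It belongs to $\fL$. For $y\in G$, we have
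\begin{equation}\label{eq:tilt}
 \tau_y\Lambda_\bS=\Lambda_{\bS'},\qquad\text{where }\bS'(\dd\theta,\dd D)=e^{\theta y}\bS(\dd\theta,\dd D).
\end{equation}
Thus \eqref{eq:shift} gives $\Lambda_\bS\in\fC$, and $E_\bS$ is a solution whose law determines $\Lambda_\bS$.

\subsection{Theorem \ref{thm:main}: Necessity}

Let $E$ be a solution. By Kolmogorov's extension theorem (see \cite[Lemma 6]{AB}), we can add marks $E_u\egaldistr E$ to the tree in such a way that
\[
 E_u=\sum_j\tau_{z_j^u}E_{uj}\quad\text{a.s.\ for all }u,
\]
and that for each $n$ the marked subtrees rooted in generation $n$ are i.i.d.\ copies of the whole marked tree, independent of $\F_n$. For $K$ compact, put $p_K(x)=\P((\tau_xE)(K)>0)$. We first show that no single particle of a late generation is likely to contribute to $K$.

\begin{lemma}\label{lem:null}
For every compact $K$, $\sup_{|u|=n}p_K(V(u))\to0$ almost surely.
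\end{lemma}

\begin{proof}
By \eqref{A0}, there is $b$ such that $r=\P(Z([-b,b])\ge2)>0$. Let $K'=K+[-b,b]$ and $n_u=(\tau_{V(u)}E_u)(K')$. Call $u$ active if $n_u>0$. Since $n_u=\sum_jn_{uj}$, the number of active vertices in generation $n$ is non-decreasing in $n$ and bounded by $n_\varnothing<\infty$. It increases strictly on the event $B_n$ that some vertex of generation $n$ has two active children. Hence a.s.\ only finitely many $B_n$ occur. Bounding $B_n$ by $\bigcup_{k\ge k_0}B_k$ and using martingale convergence, we deduce that $\P(B_n|\F_n)\to0$ a.s.

On the other hand, $p_{K'}(x+y)\ge p_K(x)$ for $|y|\le b$. Therefore $\P(B_n|\F_n)\ge r\,p_K(V(u))^2$ for every $u$ in generation $n$.
\end{proof}

\begin{lemma}\label{lem:ID}
There is $\Lambda\in\fC$ such that $E_\varnothing$ has law $\Pi(\Lambda)$ given $\F_\infty$.
\end{lemma}

\begin{proof}
By martingale convergence, applied to a countable convergence determining class, the law of $E_\varnothing$ given $\F_n$ a.s.\ converges weakly to its law given $\F_\infty$. Given $\F_n$, the sum $E_\varnothing=\sum_{|u|=n}\tau_{V(u)}E_u$ has independent terms. By Lemma~\ref{lem:null} and Theorem~\ref{thm:ID}, the limit is $\Pi(\Lambda)$ for an $\F_\infty$-measurable $\Lambda\in\fL$.

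Given $\F_\infty$, the $E_j$ are independent with laws $\Pi(\Lambda^j)$. So $E_\varnothing$ is also distributed as the sum of a Poisson process with intensity $\sum_j\tau_{z_j}\Lambda^j$. This intensity lies in $\fL$ because $E_\varnothing$ is locally finite. The injectivity of $\Pi$ gives \eqref{eq:cone}.
\end{proof}

It remains to identify $\fC$. We use the following one-sided linearization of \eqref{eq:functional}, which requires no integrability.

\begin{lemma}\label{lem:linear}
Let $\psi\ge0$ be a measurable solution of \eqref{eq:functional}, $k\in\N$ and $\delta\in(0,1)$. If $\psi\le\delta/k$ on $[x-k,x+k]$, then
\[
 \psi(x)\ge(1-\delta)\int\psi(x+y)\mu_k(\dd y).
\]
\end{lemma}

\begin{proof}
The variable $R=\crochet{Z^{[k]},\psi(x+\cdot)}$ is at most $\delta$. Hence $\psi(x)\ge1-e^{-\psi(x)}\ge\E(1-e^{-R})\ge(1-\delta)\E(R)$.
\end{proof}

Let $\fN$ be the countable family of restrictions of the measures $\mu_k$ to closed intervals with rational endpoints.

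\begin{proposition}\label{prop:key}
If $\Lambda\in\fC$ and $\nu\in\fN$, then $\nu*\Lambda\le\Lambda$ a.s., and $\Lambda-\nu*\Lambda\in\fC$. Consequently, almost surely,
\begin{equation}\label{eq:CM}
 (\delta_0-\nu_1)*\cdots*(\delta_0-\nu_r)*\Lambda\ge0\qquad\text{for all }r\ge1\text{ and }\nu_1,\dots,\nu_r\in\fN.
\end{equation}
\end{proposition}

\begin{proof}
Fix $k$, a compact $K$ and a Borel set $A\subset\{D:D(K)>0\}$. Then $X(x)=(\tau_x\Lambda)(A)$ is a jointly measurable additive family. Its function $\psi$ satisfies $\psi\le-\log(1-p_K)$, where $p_K$ refers to the solution associated with $\Lambda$ in Lemma~\ref{lem:suff}. Fix $\delta\in(0,1)$. By Lemma~\ref{lem:null} for the compact set $K+[-k,k]$, a.s.\ for all large $n$ the hypothesis of Lemma~\ref{lem:linear} holds at every point $V(u)$, $|u|=n$. Summing over $u$ gives
\[
 \sum_{|u|=n}\psi(V(u))\ge(1-\delta)\int\sum_{|u|=n}\psi(y+V(u))\,\mu_k(\dd y).
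\]
By Fubini's theorem, a.s.\ \eqref{eq:disint} holds at $0$ and at $\mu_k$-almost every $y$. We apply Fatou's lemma and let $\delta\to0$ to get $X(0)\ge\int X(y)\mu_k(\dd y)$, that is, $\Lambda(A)\ge(\mu_k*\Lambda)(A)$ a.s.

Let $K$ run over the intervals $[-r,r]$, $r\in\N$, and $A$ over a countable algebra generating the Borel subsets of $\{D(K)>0\}$. The monotone class theorem gives $\nu*\Lambda\le\mu_k*\Lambda\le\Lambda$ a.s.\ for $\nu\le\mu_k$. Translations commute, so $\nu*\Lambda$ satisfies \eqref{eq:cone}. All the measures involved are finite on $\{D(K)>0\}$, so we may subtract to get $\Lambda-\nu*\Lambda\in\fC$. Induction on $r$ yields \eqref{eq:CM}.
\end{proof}

The next lemma is deterministic. It adapts the argument of \cite{Deny} to the inequalities \eqref{eq:CM}.

\begin{lemma}\label{lem:choquet}
Assume $G\ne\{0\}$. Let $T$ be a standard Borel space, and let $G$ act on $G\times T$ by translation of the first coordinate. Let $\rho$ be a measure on $G\times T$ that is finite on $K\times T$ for compact $K$ and satisfies the inequalities \eqref{eq:CM}. Then there is a unique measure $s$ on $I\times T$ such that
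\[
 \rho(\dd x,\dd t)=\lambda(\dd x)\int_{\theta\in I}e^{-\theta x}s(\dd\theta,\dd t).
\]
Moreover $\int e^{\theta x}s(\dd\theta,\dd t)<\infty$ for all $x\in\R$. If $I=\emptyset$, then $\rho=0$.
\end{lemma}

\begin{proof}
Embedding $T$ as a Borel subset, we may assume $T=[0,1]$. Let $\fK$ be the convex cone of non-negative Radon measures on $G\times T$ satisfying \eqref{eq:CM}. It is vaguely closed, since each $\nu\in\fN$ is finite with compact support. It is stable under convolution by $\nu$ and by $\delta_0-\nu$. Choose a continuous $w>0$ with $\int w\,\dd\rho\le1$. The set $\fK_1=\{\sigma\in\fK:\int w\,\dd\sigma\le1\}$ is convex, compact and metrizable. By Choquet's theorem, $\rho=\int\sigma\,\pi(\dd\sigma)$ for a probability measure $\pi$ on the extreme points of $\fK_1$.

Let $\sigma\neq0$ be such a point. Then $\int w\,\dd\sigma=1$, and whenever $\sigma$ is the sum of two elements of $\fK$, both are multiples of $\sigma$. Writing $\sigma=\nu*\sigma+(\delta_0-\nu)*\sigma$, we see that $\nu*\sigma$ is a multiple of $\sigma$ for each $\nu\in\fN$. Normalize $\nu$ and shrink its interval to a point $y$ of the support of some $\mu_k$. In the limit, $\tau_y\sigma=c(y)\sigma$ with $c(y)>0$. The points $y$ with this property form a closed subgroup, which must be $G$, and $c$ is a continuous homomorphism on it. Hence $c(y)=e^{\theta_\sigma y}$ for some $\theta_\sigma\in\R$. The measure $e^{\theta_\sigma x}\sigma(\dd x,\dd t)$ is then translation invariant, so
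\[
 \sigma(\dd x,\dd t)=e^{-\theta_\sigma x}\lambda(\dd x)\kappa_\sigma(\dd t)
\]
for a finite measure $\kappa_\sigma$. From $\mu_k*\sigma\le\sigma$ we get $m_k(\theta_\sigma)\le1$ for all $k$, so $\theta_\sigma\in I$. Both $\theta_\sigma$ and $\kappa_\sigma$ are Borel functions of $\sigma$, and $s=\int_{\sigma\ne0}\delta_{\theta_\sigma}\otimes\kappa_\sigma\,\pi(\dd\sigma)$ gives the representation.

For any representing measure $s$ and any Borel set $B\subset T$, the function $x\mapsto\int e^{-\theta x}s(\dd\theta\times B)$ is finite $\lambda$-a.e. By convexity it is finite and continuous on $\R$, and so $\rho$ determines it on $G$. Its values on $\ell\Z_+$ are the moments of the image of $s(\cdot\times B)$ under $\theta\mapsto e^{-\ell\theta}\in(0,1)$. They determine $s(\cdot\times B)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $\Lambda\in\fC$. If $G=\{0\}$, Proposition~\ref{prop:key} gives $\mu_k(\R)\Lambda\le\Lambda$ for all $k$, so $\Lambda=0$ by \eqref{A0}. Assume now $G\ne\{0\}$, and fix a realization satisfying \eqref{eq:CM}.

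For $x\in G$, let $q(x)=\Lambda(D([x,x+\ell])>0)$. This function is locally bounded. The map $\Lambda\mapsto q\lambda$ is linear and positive, and it commutes with translations by $G$. Hence $q\lambda$ satisfies \eqref{eq:CM}, and Lemma~\ref{lem:choquet} applies with $T$ a single point. If $I=\emptyset$, we get $q=0$ $\lambda$-a.e., so $\Lambda=0$. Otherwise $q(x)\le Ce^{-\alpha x}$ for $\lambda$-a.e.\ $x\ge0$, and
\[
 \int\lambda\big(\{x\ge0:D([x,x+\ell])>0\}\big)\,\Lambda(\dd D)=\int_{[0,\infty)}q\,\dd\lambda<\infty.
\]
It follows that $\Lambda$ is carried by $\fP\setminus\{0\}=G\times\fP^*$.

A second application of Lemma~\ref{lem:choquet}, with $T=\fP^*$, gives a unique $\bS$ such that $\Lambda=\Lambda_\bS$. By the Lusin--Souslin theorem, $\bS$ is a Borel function of $\Lambda$, so it is $\F_\infty$-measurable. Uniqueness, \eqref{eq:cone} and \eqref{eq:tilt} imply \eqref{eq:shift}. Thus $\bS\mapsto\Lambda_\bS$ is a bijection from the shift measures onto $\fC$. Lemmas~\ref{lem:suff} and~\ref{lem:ID} complete the proof.
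\end{proof}

\section{Proof of Theorem \ref{thm:sharp} and Proposition \ref{prop:MM}}

In Theorem~\ref{thm:sharp}, (ii) clearly implies (iii), and (iii) implies (i) by Theorem~\ref{thm:counter}(a), which is proved in Section~\ref{sec:counter}. Here we prove rigidity. Consider the equation
\begin{equation}\label{eq:smoothing}
 S\egaldistr\sum_je^{\alpha z_j}S^{(j)},
\end{equation}
where $S$ takes values in $[0,\infty)$ and the $S^{(j)}$ are i.i.d.\ copies of $S$, independent of $Z$. Part 1 below is due to Liu \cite{Liu}, see \cite[Proposition 2.1]{ABM}. Part 2 is \cite[Theorems 2.2 and 6.2]{ABM}, except under \eqref{A2b}, where it is proved in \cite{AMa} with $S$ the limit of the derivative martingale.

\begin{alttheorem}\label{thm:scalar}
Assume \eqref{A0}, $I\neq\emptyset$ and $m(\alpha)=1$.
\begin{enumerate}
\item If $Z(\R)<\infty$ a.s., then \eqref{eq:smoothing} has a non-null solution.
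\item Assume \eqref{A2a}, or \eqref{A2b}, or that $m(\beta)<\infty$ for some $\beta\in[0,\alpha)$ and \eqref{eq:smoothing} has a non-null solution. Then there is a non-null endogenous $S$ with exponent $\alpha$ having the following property. For every continuous non-decreasing solution $\psi:\R\to(0,\infty)$ of \eqref{eq:functional} with $\psi(-\infty)=0$, there is $h>0$ such that $e^{-\psi(x)}=\E(\exp(-hSe^{\alpha x}))$ for all $x\in G$.
\end{enumerate}
\end{alttheorem}

\subsection{Existence of the shift}

Condition (i) allows infinitely many children. In that case the existence of a solution to \eqref{eq:smoothing} is a hypothesis in \cite{ABM}. We remove it by supplementing Liu's truncation method with a uniform estimate.

\begin{proposition}\label{prop:exist}
Assume \eqref{A0}, $I\ne\emptyset$, and $\sum_je^{\beta z_j}<\infty$ a.s.\ for some $\beta\in(0,\alpha)$. Then \eqref{eq:smoothing} has a non-null solution.
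\end{proposition}

\begin{proof}
The functions $m_k$ are continuous and increase to $m$, and $m>1$ on $(-\infty,\alpha)$. By compactness, there is $b\in\N$ with $m_b>1$ on $[-1,\beta]$. For $k\ge b$, the least positive root $\alpha_k$ of $m_k=1$ lies in $(\beta,\alpha]$, and the same compactness argument gives $\alpha_k\to\alpha$.

By Theorem~\ref{thm:scalar}, equation \eqref{eq:smoothing} for $(Z^{[k]},\alpha_k)$ has a non-null solution $S_k$. The number $\P(S_k=0)<1$ is a fixed point of the generating function of $Z^{[k]}(\R)$, so it is the corresponding extinction probability $q_k\le q_b<1$. Choose $\delta\in(0,1)$ and $\eta>0$ so small that
\[
 e^{-\delta/b}>q_b\qquad\text{and}\qquad c:=(1-\delta)e^{-\eta b}\min_{[-1,\beta]}m_b>1,
\]
with $(\beta+1)/\eta\in\N$. Rescale $S_k$ so that $\psi_k(x)=-\log\E(\exp(-S_ke^{\alpha_kx}))$ satisfies $\psi_k(b)=\delta/b$. As $\psi_k$ is non-decreasing, Lemma~\ref{lem:linear}, applied to $Z^{[k]}$, gives
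\begin{equation}\label{eq:super}
 \psi_k(x)\ge(1-\delta)\int\psi_k(x+y)\mu_b(\dd y),\qquad x\le0.
\end{equation}

Let $L_k(\theta)=\int_{-\infty}^0e^{-\theta x}\psi_k(x)\dd x$, so that $L_k(-1)<\infty$. Suppose $L_k(\theta)<\infty$ for some $\theta\in[-1,\beta-\eta]$. For $R>0$, put $w(x)=e^{-\theta x}\min(e^{-\eta x},R)$ and $J=\int_{-\infty}^0w\psi_k<\infty$. For $|y|\le b$ we have $w(x-y)\ge e^{\theta y-\eta b}w(x)$. Integrating \eqref{eq:super} against $w$ therefore yields
\[
 J\ge c\int_{-\infty}^{-b}w\psi_k\ge c\,(J-\delta e^{\beta b}).
\]
Thus $J\le C:=c\delta e^{\beta b}/(c-1)$. Letting $R\to\infty$ gives $L_k(\theta+\eta)\le C$. After finitely many steps we reach $L_k(\beta)\le C$, and by monotonicity
\begin{equation}\label{eq:potter}
 \psi_k(x)\le Ce^{\beta(x+1)},\qquad x\le-1,\ k\ge b.
\end{equation}

In particular $\E(e^{-tS_k})\ge\exp(-Ce^\beta t^{\beta/\alpha})$ for $t\le e^{-\alpha}$, so $(S_k)$ is tight. Along a subsequence it converges in law to some $S$, and $\psi_k(x)\to\psi(x)=-\log\E(\exp(-Se^{\alpha x}))$ for all $x$. Since $\psi(b)=\delta/b$, $S$ is non-null. Only finitely many $j$ satisfy $x+z_j>-1$, and \eqref{eq:potter} dominates the other terms, so $\crochet{Z^{[k]},\psi_k(x+\cdot)}\to\crochet{Z,\psi(x+\cdot)}$ a.s. By bounded convergence $\psi$ satisfies \eqref{eq:functional}, which is equivalent to \eqref{eq:smoothing}.
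\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem~\ref{thm:sharp}, and of Proposition~\ref{prop:MM}]
Under (i), $m$ is finite and continuous on $[\beta,\alpha]$. Hence we may take $\beta>0$, and $m(\alpha)=1$ by minimality of $\alpha$. By Proposition~\ref{prop:exist}, part 2 of Theorem~\ref{thm:scalar} applies. It also applies under the assumptions of Proposition~\ref{prop:MM}. Let $S$ be the variable it provides.

Let $\bS$ be a shift measure and $B\subset\fP^*$ a Borel set. The variables $X(x)=\int e^{\theta x}\bS(\dd\theta\times B)$ form an additive family. If they are non-null, the associated $\psi$ satisfies the hypotheses of Theorem~\ref{thm:scalar}. So in all cases there is $\kappa(B)\ge0$ such that the additive families $X(x)$ and $\kappa(B)Se^{\alpha x}$ have the same function $\psi$ on $G$. By \eqref{eq:disint}, they coincide a.s.\ for all $x\in\ell\Z$. The moment argument in Lemma~\ref{lem:choquet} gives
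\[
 \bS(\cdot\times B)=\kappa(B)\,S\,\delta_\alpha\quad\text{a.s.}
\]
The formula $\kappa(B)=\E(\bS(I\times B)/S\mid S>0)$ shows that $\kappa$ is a finite measure. Letting $B$ run over a countable generating algebra, we get $\bS=S\,\delta_\alpha\otimes\kappa$ a.s. Conversely, every random measure of this form is a shift measure. By Theorem~\ref{thm:main}, $Z$ is rigid.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

We construct $Z$, $S_1$ and $S_2$ together. At each stage, the approximation of $S_i$ solves \eqref{eq:endo} up to a source term, carried by particles that have not yet been given any children. We remove this source by giving these particles a very large family far to the left, and we introduce a much rarer source in its place. By the law of large numbers, the new source reproduces the effect of the old one. In the limit no source is left.

\subsection{Two perturbation lemmas}

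Fix $0<\alpha\le\theta$, and write $|A|$ for the Lebesgue measure of $A$. Let $(U_u)$ be i.i.d.\ uniform labels in $[0,1]$, indexed by the vertices of the tree. A \emph{rule} is a Borel map $\zeta$ from $[0,1]$ to finite, possibly empty, sequences of real numbers. Its \emph{domain} $\dom\zeta$ is the set where the sequence is non-empty. Giving each $u$ children with displacements $\zeta(U_u)$ defines a branching random walk. We denote its set of particles by $\T_\zeta$, its intensity by $\mu_\zeta$, and the Laplace transform of $\mu_\zeta$ by $m_\zeta$. Two rules with disjoint domains can be merged into a rule $\zeta+\zeta'$. Then $\T_\zeta\subset\T_{\zeta+\zeta'}$, with the same positions.

A rule is \emph{bounded} if the lengths and the entries of its sequences are uniformly bounded. It is \emph{admissible} if moreover $m_\zeta(\alpha)<1$ and $m_\zeta(\theta)<1$. In that case, by continuity, we can fix
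\begin{equation}\label{eq:beta}
 \beta\in(0,\alpha)\text{ with }m_\zeta(\beta)<1,\qquad\gamma=\beta/\theta\in(0,1).
\end{equation}
If $m_\zeta(\theta)<1$ and $A$ is disjoint from $\dom\zeta$, put
\[
 X(\zeta,A)=\sum_{u\in\T_\zeta}e^{\theta V(u)}\ind{U_u\in A},\qquad\text{so that}\qquad\E(X(\zeta,A))=\frac{|A|}{1-m_\zeta(\theta)}.
\]
Suppose that $\dom\zeta$, $\dom\zeta'$ and $A$ are disjoint. Sorting the particles of $\T_{\zeta+\zeta'}\setminus\T_\zeta$ by their last ancestor in $\T_\zeta$ gives
\begin{equation}\label{eq:decomp}
\begin{gathered}
 X(\zeta+\zeta',A)=X(\zeta,A)+\sum_{u\in\T_\zeta}e^{\theta V(u)}Y^u,\\
 \text{where}\quad Y=\sum_je^{\theta\zeta'_j(U_\varnothing)}X(\zeta+\zeta',A)^j.
\end{gathered}
\end{equation}
Note that $Y=0$ unless $U_\varnothing\in\dom\zeta'$, and that $Y^u$ is independent of the labels of the strict ancestors of $u$.

\begin{lemma}\label{lem:perturb}
In this setting, if $\zeta$ is admissible and $m_{\zeta+\zeta'}(\theta)<1$, then
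\[
 \E\big((X(\zeta+\zeta',A)-X(\zeta,A))^\gamma\big)\le\frac{|\dom\zeta'|^{1-\gamma}}{1-m_\zeta(\beta)}\left(\frac{m_{\zeta'}(\theta)}{1-m_{\zeta+\zeta'}(\theta)}\right)^\gamma.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:decomp} and the subadditivity of $t\mapsto t^\gamma$, the left-hand side is at most $\E(Y^\gamma)/(1-m_\zeta(\beta))$. H\"older's inequality gives $\E(Y^\gamma)\le|\dom\zeta'|^{1-\gamma}\E(Y)^\gamma$. Finally, $\E(Y)=m_{\zeta'}(\theta)|A|/(1-m_{\zeta+\zeta'}(\theta))$.
\end{proof}

\begin{lemma}\label{lem:postpone}
Let $\zeta$ be admissible, and let $A$ be disjoint from $\dom\zeta$ with $|A|>0$. Let $a_k\to\infty$ and $N_k\in\N$ satisfy
\begin{equation}\label{eq:cloud}
 \frac{\log N_k}{a_k}\to\alpha\qquad\text{and}\qquad N_ke^{-\theta a_k}\to0.
\end{equation}
Let $\zeta_k$ be a rule with domain $A$ such that, given $U_\varnothing\in A$, $\zeta_k(U_\varnothing)$ consists of $N_k$ i.i.d.\ points in $[-a_k-1,-a_k]$. Let $A'_k$ be disjoint from $A\cup\dom\zeta$, with $|A_k'|=a_k/N_k$. Then $m_{\zeta_k}(\theta)\to0$, and there are constants $b_k>0$ such that
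\[
 b_kX(\zeta+\zeta_k,A_k')\to X(\zeta,A)\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Denote the $N_k$ points by $\xi_j$. Put $e_k=\E(e^{\theta\xi_1}|U_\varnothing\in A)$, $r=m_\zeta(\theta)$, and $b_k=(1-r)/(a_ke_k)$. Since $e^{-\theta(a_k+1)}\le e_k\le e^{-\theta a_k}$, we have $m_{\zeta_k}(\theta)=|A|N_ke_k\to0$. We apply \eqref{eq:decomp} to $\zeta$, $\zeta_k$ and $A'_k$, writing $Y_k$ for $Y$. The first term is negligible, because by \eqref{eq:beta} and \eqref{eq:cloud}
\[
 \E\big((b_kX(\zeta,A'_k))^\gamma\big)\le\frac{b_k^\gamma|A_k'|}{1-m_\zeta(\beta)}=e^{(\beta-\alpha+o(1))a_k}\to0.
\]
For the second term,
\[
 \E\Big|b_k\sum_{u\in\T_\zeta}e^{\theta V(u)}Y_k^u-X(\zeta,A)\Big|\le\frac{\E|b_kY_k-\ind{U_\varnothing\in A}|}{1-r}.
\]
It thus suffices to show that $b_kY_k\to1$ in $L^1$ given $U_\varnothing\in A$. We work under this conditioning from now on. The mean of $b_kY_k$ is $(1-r)/(1-r-m_{\zeta_k}(\theta))$, which tends to $1$.

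Fix $n$. Define $Y'_k\le Y_k$ by replacing $X(\zeta+\zeta_k,A_k')$, in the definition of $Y_k$, with
\[
 \sum_{u\in\T_\zeta,\,|u|<n}e^{\theta V(u)}\ind{U_u\in A_k'}.
\]
As $\zeta$ is bounded, this variable is at most a constant $C_n$ that does not depend on $k$. Hence $b_kY_k'$ is a sum of independent terms with values in $[0,C_ne^\theta/a_k]$, and its mean is $1-r^n$. Its variance is therefore at most $C_ne^\theta/a_k$, which tends to $0$. Using $|b_kY_k-1|\le b_k(Y_k-Y_k')+|b_kY'_k-1|$, we obtain $\limsup_k\E|b_kY_k-1|\le2r^n$. We conclude by letting $n\to\infty$.
\end{proof}

\subsection{Construction of the endogenous variables}

A \emph{state} consists of an admissible rule $\zeta$, constants $c_1,c_2>0$, and a partition of $[0,1]\setminus\dom\zeta$ into three sets $A_1,A_2,F$ of positive measure. We associate with it the variables $X_i=c_iX(\zeta,A_i)$, $i=1,2$. They satisfy
\begin{equation}\label{eq:source}
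 X_i=c_i\ind{U_\varnothing\in A_i}+\sum_je^{\theta\zeta_j(U_\varnothing)}X_i^j.
\end{equation}
We use two kinds of moves, each depending on a large parameter $k$.
\begin{itemize}
\item \emph{Replacing $A_i$.} Take $\zeta_k$ as in Lemma~\ref{lem:postpone}, with $A=A_i$ and $A_k'\subset F$. This is possible for large $k$, as $a_k/N_k\to0$. Replace $(\zeta,A_i,c_i,F)$ by $(\zeta+\zeta_k,A_k',c_ib_k,F\setminus A_k')$.
\item \emph{Filling.} Take bounded rules $\zeta_k$ with domains $B_k\subset F$, $|B_k|<|F|$. We require either that $m_{\zeta_k}(\theta)\to0$, or that $|B_k|\to0$ while $m_{\zeta+\zeta_k}(\theta)$ is a constant less than $1$. Replace $(\zeta,F)$ by $(\zeta+\zeta_k,F\setminus B_k)$.
\end{itemize}
In both moves the changes in $X_1$ and $X_2$ tend to $0$ in probability as $k\to\infty$. This follows from Lemma~\ref{lem:postpone} for the variable whose set is replaced, and from Lemma~\ref{lem:perturb} otherwise. The rules $\zeta_k$ are specified below in such a way that $\zeta$ stays admissible.

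Start from a state with $|A_1|=|A_2|=1/3$ and $c_1=c_2=1$. Repeat indefinitely the following cycle: replace $A_1$, replace $A_2$, fill. At the $n$th move, choose $k$ so large that each $X_i$ changes by more than $2^{-n}/10$ with probability at most $2^{-n}/10$. By the Borel--Cantelli lemma, $X_i$ converges a.s.\ to a finite limit $S_i\geq0$.

For each $t\in[0,1]$, the finite sequence $\zeta(t)$ changes at most once. Let $\mathbf z^u$ be the final value of $\zeta(U_u)$; this defines $Z$. A point of $A_1\cup A_2$ enters $\dom\zeta$ within three moves and then stays there. So the source term in \eqref{eq:source} eventually vanishes, and $S_1,S_2$ satisfy \eqref{eq:endo}. The proof of \eqref{eq:disint}, with the filtration of the labels in place of $(\F_n)$, expresses $S_i$ as a limit of functions of the positions $V(u)$. Hence $S_i$ is endogenous.

Initially, $(X_1,X_2)$ equals each of $(1,0)$ and $(0,1)$ with probability at least $1/3$. With probability at least $4/5$, each $S_i$ is within $1/10$ of the initial value of $X_i$. Thus $(S_1,S_2)$ is within $1/10$ of each of these two points, coordinatewise, with positive probability. In particular $S_1$ and $S_2$ are linearly independent.

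\paragraph{The moves in case (a).}
We start from the empty rule and maintain $\mu_\zeta\le\mu$. The measure $\mu$ is locally finite as $m(\alpha)\le1$, and its support is unbounded as (i) fails. Since $\alpha,\theta\in I$, every bounded rule with $\mu_\zeta\le\mu$ is admissible. The inequality $m(\alpha)\le1$ and the failure of (i) also give
\[
 \limsup_{a\to\infty}a^{-1}\log\mu([-a-1,-a])=\alpha.
\]
Choose $a_k\to\infty$ along which this limit is attained, and let $J_k=[-a_k-1,-a_k]$.

To replace $A_i$, use $N_k=\lfloor\mu(J_k)/|A_i|\rfloor$ points with law $\mu(\cdot\cap J_k)/\mu(J_k)$. Condition \eqref{eq:cloud} holds because $\int_{J_k}e^{\theta x}\mu(\dd x)\to0$. For large $k$ we have $\mu_\zeta(J_k)=0$, so $\mu_{\zeta+\zeta_k}\le\mu$.

To fill in the $p$th cycle, let $\nu$ be the restriction of $\mu-\mu_\zeta$ to $[-p,p]$. If $\nu=0$, do nothing. Otherwise take $|B_k|=\nu(\R)/k$, and let $\zeta_k$ consist, on $B_k$, of $k$ i.i.d.\ points with law $\nu/\nu(\R)$. Then $\mu_{\zeta_k}=\nu$ for all $k$, so the move is allowed. Afterwards $\mu_\zeta=\mu$ on $[-p,p]$. By monotone convergence, $Z$ has intensity $\mu$.

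\paragraph{The moves in case (b).}
Let $\mathbf s_k$ be the sequence of $k$ entries equal to $-\alpha^{-1}\log k$. We only use rules whose non-empty values are of this form, with $k\ge2$. They satisfy $m_\zeta(\theta)\le m_\zeta(\alpha)=|\dom\zeta|$, so admissibility is preserved. The initial rule takes the values $\mathbf s_2,\mathbf s_3,\mathbf s_4$ on three sets of measure $1/12$. As $\log3/\log2$ is irrational, this ensures the non-lattice property.

To replace $A_i$, use $\zeta_k=\mathbf s_k$ on $A_i$. Then $N_k=k$ and $a_k=\alpha^{-1}\log k$ satisfy \eqref{eq:cloud}, because $\theta>\alpha$. To fill, use $\zeta_k=\mathbf s_k$ on a subset of $F$ of measure $|F|/2$. Then $m_{\zeta_k}(\theta)\le k^{1-\theta/\alpha}\to0$. The sets $F$ decrease to a null set, so almost every label eventually enters the domain. Hence $Z$ has the required form.

\subsection{A solution that is not an SDPPP}

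In either case, consider the shift measure
\[
 \bS=\delta_\theta\otimes\big(S_1\delta_{D_1}+S_2\delta_{D_2}\big),\qquad D_1=\delta_0,\quad D_2=2\delta_0,
\]
and the solution $E=E_\bS$. For $t>0$ and $y\in G$, let $\phi=t\mathbf 1_{[y,\infty)}$. Formula \eqref{eq:Xphi} with $\Lambda=\Lambda_\bS$ still defines an additive family, and
\begin{equation}\label{eq:two}
 X_\phi(0)=Ce^{-\theta y}(1-e^{-t})\big(S_1+(1+e^{-t})S_2\big),\qquad C=\int_{[0,\infty)}e^{-\theta x}\lambda(\dd x).
\end{equation}

Suppose that $E$ has the law of an SDPPP$(S,e^{-\theta'x}\lambda(\dd x),\mathcal D)$. Then $S$ is non-null, and the exponential formula for Poisson processes gives a constant $c_\phi$ such that
\[
 e^{-\psi_\phi(x)}=\E\big(\exp(-c_\phi Se^{\theta'x})\big),\qquad x\in G.
\]
The number $\psi_\phi(0)$ therefore determines $c_\phi$, and so determines $\psi_\phi$ on $G$. By \eqref{eq:disint}, it determines the random variable $X_\phi(0)$.

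Take $\phi=\mathbf 1_{[0,\infty)}$. By \eqref{eq:two} and the intermediate value theorem, there is $t\in(0,1)$ such that $\phi'=t\mathbf 1_{[-\ell,\infty)}$ satisfies $\psi_{\phi'}(0)=\psi_\phi(0)$. Then $X_{\phi'}(0)=X_\phi(0)$ a.s. By \eqref{eq:two}, the variables $S_1+(1+e^{-t})S_2$ and $S_1+(1+e^{-1})S_2$ are proportional. This contradicts the linear independence of $S_1$ and $S_2$, and completes the proofs of Theorems~\ref{thm:counter} and~\ref{thm:sharp}.\qed

\end{document}
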